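\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.4in]{geometry}
\usepackage{amssymb}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\newcommand{\ve}{\varepsilon}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\title{Graph planar algebra embeddings without Ocneanu compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bisch and C\'aceres proved that the planar algebra of a commuting square
subfactor embeds into the graph planar algebra of the first vertical inclusion
graph. We give a short proof that uses no Ocneanu compactness, no Pimsner--Popa
basis and no formula for the capping tangles. The embedding is obtained as a
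limit from the conditional expectations onto the columns of the grid. It
respects all tangles because any homomorphism that respects the two rows of
relative commutants and the Jones projections does so.
\end{abstract}

\maketitle

\section{Introduction}

Ever since Jones defined the index of a subfactor \cite{Jon83}, commuting
squares of multi-matrix algebras have been a principal source of hyperfinite
examples \cite{GHJ89,JS97}. The index of such an example can be read off from an
inclusion graph. Its standard invariant, which Jones organized into a planar
algebra \cite{Jon22}, is much harder to determine. It is therefore useful to
know that this invariant lies inside an explicit combinatorial object, the
planar algebra of a bipartite graph \cite{Jon00}.

Jones and Penneys \cite{JP11} embedded every finite depth subfactor planar
algebra into the graph planar algebra of its principal graph. Morrison and
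Walker \cite{MW10} removed the depth restriction (see also \cite{Lim26}), and
embeddings were related to module categories in \cite{GMP23,CHPS21,Che24}.
Bisch and C\'aceres \cite{BC24} showed that for a commuting square subfactor of
any depth one may use a finite graph taken from the square itself. Montgomery
\cite{Mon23} obtained an embedding of this kind using colored planar algebras,
and Bakshi and Kodiyalam \cite{BK19} proved a related result for smooth
commuting squares of II$_1$ factors.

The proof in \cite{BC24} first invokes Ocneanu's compactness theorem to place
the higher relative commutants in the first column of the grid of basic
constructions. It then compares the two planar structures on the generating
tangles of Kodiyalam and Sunder \cite{KS04}. The comparison of the caps rests on
a common Pimsner--Popa basis and on the loop formulas for conditional
expectations from \cite{JP11}. The recent extension by Nicoar\u{a}
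\cite[Section 2.1]{Nic26} follows the same route.

Two observations let us omit these steps. First, there is no need to locate the
relative commutants. Every even column of the grid carries a copy of the graph
planar algebra, the columns approximate the Jones tower, and one can pass to a
limit. Second, there is no need to check the caps, since they are preserved
automatically. From subfactor theory we quote only the basic construction, the
construction of the grid and the definitions of the two planar algebras.

The paper is arranged as follows. Section 2 describes the grid and proves an
estimate that is uniform over its columns. Section 3 recalls the path model,
with proof. Section 4 shows that a homomorphism of towers is a morphism of planar
algebras. In Section 5 we take the limit and obtain the theorem of Bisch and
C\'aceres \cite[Theorems 1.1 and 5.1]{BC24}:

\begin{theo}\label{main}
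Let $A_{0,\infty}\subset A_{1,\infty}$ be the subfactor constructed from a
nondegenerate commuting square of finite-dimensional C$^*$-algebras with
connected inclusion graphs. Its planar algebra $P_\bullet$ embeds, as a planar
$*$-algebra, into the graph planar algebra $G_\bullet$ of the Bratteli diagram
of $A_{0,0}\subset A_{1,0}$.
\end{theo}

Neither finite depth nor irreducibility is assumed. Section 6 recalls the
application made in \cite{BC24}.

\section{Commuting squares and their columns}

Inclusions are unital, and $\tr$ denotes a faithful normalized trace. We write
$\|x\|_2=\tr(x^*x)^{1/2}$, and $\EE_A$ for the trace-preserving conditional
expectation onto $A$. By a \emph{Jones tower} of modulus $\delta$ we mean a
traced tower $B_0\subset B_1\subset\cdots$ in which, for $n\geq1$, the algebra
$B_{n+1}=\langle B_n,e_n\rangle$ is the basic construction for
$B_{n-1}\subset B_n$ and $\tr(xe_n)=\delta^{-2}\tr(x)$ for $x\in B_n$.

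Fix a square of finite-dimensional C$^*$-algebras
\[
\begin{array}{ccc}
A_{1,0}&\subset&A_{1,1}\\
\cup&&\cup\\
A_{0,0}&\subset&A_{0,1}
\end{array}
\]
with connected inclusion graphs and a trace on $A_{1,1}$. We assume that it is
\emph{commuting}, $\EE_{A_{1,0}}\EE_{A_{0,1}}=\EE_{A_{0,0}}$, and
\emph{nondegenerate} (or \emph{symmetric}),
$A_{1,1}=\operatorname{span}A_{1,0}A_{0,1}$. As usual $A_{0,0}\neq A_{0,1}$, so
that the limits below are of type II$_1$. Let $\Gamma$ be the Bratteli diagram of
$A_{0,0}\subset A_{1,0}$, and put $d=\|\Gamma\|$.

The trace is Markov for all four inclusions, and repeated basic constructions
produce a traced grid $(A_{n,k})_{n,k\geq0}$ of finite-dimensional algebras,
increasing in both indices. Put $A_{n,\infty}=(\bigcup_kA_{n,k})''$. The
construction has the following standard properties
\cite[Sections 5.3 and 5.7]{JS97}, \cite[Chapter 11]{EK98}.
\begin{itemize}
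\item Each row $(A_{n,k})_{k\geq0}$ is a Jones tower. All rows have the same
Jones projections $f_k\in A_{0,k+1}$.
\item Each column $(A_{n,k})_{n\geq0}$, including the column $k=\infty$ of
II$_1$ factors, is a Jones tower of modulus $d$. All columns have the same Jones
projections $e_n\in A_{n+1,0}$.
\end{itemize}

\begin{lem}\label{columns}
There is $c>0$ such that, for every even $k$, the inclusion
$A_{0,k}\subset A_{1,k}$ has Bratteli diagram $\Gamma$ and each minimal central
projection of $A_{0,k}$ has trace at least $c$.
\end{lem}

\begin{proof}
For $n=0,1$, the projection $f=f_{k+1}\in A_{0,k+2}$ has central support $1$ in
$A_{n,k+2}$, and $x\mapsto xf$ is an isomorphism of $A_{n,k}$ onto
$fA_{n,k+2}f$. Cutting down by such a projection does not change a Bratteli
diagram. This gives the first claim by induction.

Let $\Lambda$ be the inclusion matrix of $A_{0,0}\subset A_{0,1}$ and let
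$\gamma=\|\Lambda\|^2$. Let $m$ and $t$ list the sizes of the simple summands of
$A_{0,0}$ and the traces of their minimal projections. The Markov property gives
$\Lambda\Lambda^Tt=\gamma t$, and the corresponding vectors for $A_{0,2j}$ are
$(\Lambda\Lambda^T)^jm$ and $\gamma^{-j}t$. Since $m\geq t$ entrywise, we have
$(\Lambda\Lambda^T)^jm\geq\gamma^jt$. So the unit of the $v$-th summand of
$A_{0,2j}$ has trace at least $t(v)^2$. Take $c=\min_vt(v)^2$.
\end{proof}

\section{Finite-dimensional towers and loops}

Let $V_+$ and $V_-$ be the even and odd vertices of $\Gamma$. Edges may be
traversed in either direction. A path $p$ has source $s(p)$, range $r(p)$, length
$|p|$ and reverse $\bar p$. Let $\lambda$ be a Perron--Frobenius vector of
$\Gamma$, so that $\lambda>0$ and
$\sum_{s(\ve)=v}\lambda(r(\ve))=d\lambda(v)$ for every vertex $v$.

The loop algebra $G_{n,\pm}$ has a basis of symbols $[p,q]$, where $p,q$ are
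paths of length $n$ with $s(p)=s(q)\in V_\pm$ and $r(p)=r(q)$. The symbol stands
for the loop $p\bar q$. These elements are matrix units:
\begin{equation}\label{units}
[p,q][p',q']=\delta_{q,p'}[p,q'],\qquad [p,q]^*=[q,p].
\end{equation}
We regard $G_{n,+}$ and $G_{n,-}$ as subalgebras of $G_{n+1,+}$ through the maps
\begin{equation}\label{incl}
[p,q]\mapsto\sum_\ve[p\ve,q\ve]\qquad\text{and}\qquad
[p,q]\mapsto\sum_\ve[\ve p,\ve q]
\end{equation}
respectively, where the sums run over the edges that can be concatenated. Put
$G_\infty=\bigcup_nG_{n,+}$. For $n\geq1$ define $E_n\in G_{n+1,+}$ by
\begin{equation}\label{En}
E_n=\sum_{|p|=n-1}\ \sum_{s(\ve)=s(\xi)=r(p)}
\frac{\sqrt{\lambda(r(\ve))\lambda(r(\xi))}}{\lambda(r(p))}\,
[p\ve\bar\ve,\,p\xi\bar\xi].
\end{equation}

The next statement is the path model of Ocneanu and Sunder; see
\cite{GHJ89,JS97,JP11}. We include a proof for completeness.

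\begin{prop}\label{path}
Let $(B_n)$ be a finite-dimensional Jones tower of modulus $d$ such that
$B_0\subset B_1$ has Bratteli diagram $\Gamma$. There is a $*$-isomorphism
$\phi:\bigcup_n(B_0'\cap B_n)\to G_\infty$ with
\[
\phi(B_0'\cap B_n)=G_{n,+},\qquad \phi(B_1'\cap B_{n+1})=G_{n,-},\qquad
\phi(de_n)=E_n.
\]
If $p$ is a path of length $n$ from $v\in V_+$ to $w$, and $z_v$ is the unit of
the $v$-th summand of $B_0$, then
\begin{equation}\label{trace}
\tr\bigl(\phi^{-1}[p,p]\bigr)=d^{-n}\frac{\lambda(w)}{\lambda(v)}\tr(z_v).
\end{equation}
\end{prop}

\begin{proof}
Join a new root to each $v\in V_+$ by $m(v)$ edges, where $m(v)$ is the size of
the $v$-th summand of $B_0$. A \emph{rooted path} of length $n$ is one of these
edges followed by a path of length $n$ in $\Gamma$. Let $H_n(w)$ be the Hilbert
space whose orthonormal basis consists of those that end at $w$. We claim that
$B_n=\bigoplus_w\End H_n(w)$, with matrix units $[a,b]$, in such a way that:
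\begin{itemize}
\item the inclusions are given by the first formula in \eqref{incl};
\item $de_n$ is given by \eqref{En}, with $p$ running over rooted paths;
\item $\tr[a,a]=d^{-n}\lambda(r(a))$, once $\lambda$ is suitably scaled.
\end{itemize}
For $B_0\subset B_1$ this is the meaning of the Bratteli diagram and the Markov
trace. Suppose that it holds up to $B_n$. The assignment
\[
[a,b\ve]\longmapsto\sqrt{d^{-n}\lambda(r(\ve))}\;a\bar\ve\otimes b
\qquad(|a|=n,\ |b|=n-1)
\]
is a unitary from $L^2(B_n)$ onto $\bigoplus_vH_{n+1}(v)\otimes H_{n-1}(v)$.
Right multiplication by $B_{n-1}$ gives all operators on the second factors.
Its commutant $B_{n+1}$ is therefore $\bigoplus_v\End H_{n+1}(v)$, and left
multiplication by $B_n$ is given by \eqref{incl}. The subspace $L^2(B_{n-1})$ is
spanned by the elements $[b',b]=\sum_\ve[b'\ve,b\ve]$, whose images are multiples
of $\eta_{b'}\otimes b$, where
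\[
\eta_{b'}=\sum_\ve\sqrt{\lambda(r(\ve))}\;b'\ve\bar\ve,\qquad
\|\eta_{b'}\|^2=d\lambda(r(b')).
\]
Hence $e_n$ is the sum of the rank one projections onto the orthogonal vectors
$\eta_{b'}$, which is the asserted formula. Moreover $[b,b]e_n$ is a minimal
projection in the summand $r(b)$, and its trace is
$d^{-2}\tr[b,b]=d^{-n-1}\lambda(r(b))$. The claim follows.

For $j\leq n$, splitting a rooted path after $j$ steps gives
\[
H_n(w)=\bigoplus_vH_j(v)\otimes
\C\{\text{paths of length $n-j$ from $v$ to $w$}\},
\]
with $B_j$ acting on the first factors. Thus $B_j'\cap B_n$ has matrix units
$\sum_a[ap,aq]$, where $a$ runs over the rooted paths of length $j$ ending at
$s(p)=s(q)$. For $j=0$, let $\phi$ send this element to $[p,q]$. The case $j=1$
then gives $\phi(B_1'\cap B_{n+1})=G_{n,-}$, and \eqref{trace} holds because
$\tr(z_v)=m(v)\lambda(v)$.
\end{proof}

\section{Planar algebras}

We use shaded planar algebras \cite{Jon22} in which the identity tangles act as
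identities and an empty closed loop of either shading counts $d$. An element of
$P_{n,\pm}$ is drawn as a box with $n$ strings above, $n$ strings below and the
marked interval on the left. That interval is unshaded for $+$ and shaded for
$-$. The product $xy$ places $x$ above $y$. We write $x\otimes1$ and $1\otimes x$
for $x$ with a vertical string added on the right and on the left. The
Temperley--Lieb diagram $E_n\in P_{n+1,+}$ has $n-1$ vertical strings followed by
a cup and a cap.

Call a tangle $S$ with one input box \emph{cancellable} if it has no closed
strings and every string that leaves the input box ends on the outer boundary.
Surrounding $S$ by its reflection in the outer boundary gives the identity
tangle together with some loops that do not enclose the input box. So the map
$Z_S$ is injective in every planar algebra.

In particular, we may regard $P_{n,+}$ and $P_{n,-}$ as subalgebras of
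$P_{n+1,+}$ through $x\mapsto x\otimes1$ and $y\mapsto1\otimes y$ respectively.
Put $P_\infty=\bigcup_nP_{n,+}$.

\subsection{The subfactor planar algebra}
The planar algebra of $A_{0,\infty}\subset A_{1,\infty}$ has box spaces
\[
P_{n,+}=A_{0,\infty}'\cap A_{n,\infty},\qquad
P_{n,-}=A_{1,\infty}'\cap A_{n+1,\infty}
\]
and loop parameter $d$. Its products, adjoints and the two inclusions just
described are those of the Jones tower, and $E_n=de_n$
\cite[Theorem 4.2.1]{Jon22}, \cite[Section 2]{JP11}. We use nothing else about it.

\subsection{The graph planar algebra}
Tangles act on the spaces $G_{n,\pm}$ by a state sum \cite{Jon00}. A state labels
the regions by vertices and the strings by edges joining the labels of the
adjacent regions. Each state that induces the given loops on the input boxes
contributes the loop it induces on the outer boundary. Its weight is the product,
over the local extrema of the strings, of $\sqrt{\lambda(u)/\lambda(v)}$, where
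$u$ labels the inside of the turn and $v$ the outside.

Vertical strings have no extrema, so the product and the two inclusions are
\eqref{units} and \eqref{incl}. The diagram $E_n$ has two extrema and gives
\eqref{En}. A closed loop counts $d$ by the eigenvalue equation for $\lambda$.

\subsection{Recognizing morphisms}

\begin{prop}\label{criterion}
Let $P_\bullet$ and $Q_\bullet$ be planar algebras with the same loop parameter
$d>0$. Let $\psi:P_\infty\to Q_\infty$ be a unital algebra homomorphism such
that $\psi(P_{n,\pm})\subset Q_{n,\pm}$ and $\psi(E_n)=E_n$ for all $n$. Then the
restrictions of $\psi$ to the box spaces form a morphism of planar algebras.
\end{prop}

\begin{proof}
Call a tangle $T$ \emph{good} if
$\psi(Z_T(x_1,\dots,x_j))=Z_T(\psi(x_1),\dots,\psi(x_j))$ for all inputs.
Composites of good tangles are good, and adding or deleting empty loops does not
affect goodness. By hypothesis, the following are good: multiplication and
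$x\mapsto x\otimes1$ on $P_{n,+}$, and $y\mapsto1\otimes y$ on $P_{n,-}$. So is
every Temperley--Lieb diagram with unshaded left side, since it is a word in the
$E_i$ \cite{Kau90}. Finally,
\begin{equation}\label{cancel}
\text{if $S$ is good and cancellable, and $S\circ T$ is good, then $T$ is good.}
\end{equation}
Indeed, the two sides of the equation for $T$ agree after applying the injective
map $Z_S$.

\smallskip
\emph{Step 1: the tangle $x\mapsto1\otimes x$ is also good on $P_{n,+}$.}
The diagram $W=E_1E_2\cdots E_{n+1}$ joins its first two top points, joins its
last two bottom points, and has $n$ through strings. Sliding $x$ along these
strings gives
\begin{equation}\label{slide}
(1\otimes1\otimes x)\,W=W\,(x\otimes1\otimes1).
\end{equation}
The tangle $S(y)=(1\otimes y)W$ on $P_{n+1,-}$ is good. It is cancellable, because
the first lower string of $y$ is bent up to the top boundary and the other
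strings of $y$ run straight to the boundary. By \eqref{slide}, the tangle
$x\mapsto S(1\otimes x)$ is good. Now apply \eqref{cancel}.

\smallskip
\emph{Step 2: every tangle $T$ is good.}
By \eqref{cancel} we may replace $T$ by $1\otimes T$ if necessary, and so assume
that its left side is unshaded. Let $T$ have $n$ points on top. After an isotopy,
horizontal lines cut $T$ into strips $T_1,\dots,T_l$, each consisting of vertical
strings and at most one cup, cap or input box. The number of strings meeting each
line is congruent to $n$ modulo $2$. Choose $h\equiv n\pmod 2$ larger than all
these numbers.

\emph{Pad} each strip by adding small arcs side by side at the right ends of its
top and bottom edges, until both edges have $h$ points. On an element
$x\in P_{i,+}$, padding is the operation
\[
\pi(x)=(x\otimes1^{\otimes(h-i)})\,E_{i+1}E_{i+3}\cdots E_{h-1},
\]
which is good and cancellable. A padded strip without a box is a
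Temperley--Lieb diagram, so it is good. A padded strip with a box has the form
$x\mapsto\pi(1^{\otimes a}\otimes x\otimes1^{\otimes b})$, so it is good by
Step 1. Hence the product of the padded strips is good. In this product the arcs
added along each cut close up into empty loops, and what remains is $\pi\circ T$.
By \eqref{cancel}, $T$ is good.
\end{proof}

\begin{rem}
Slicing a tangle into strips is a standard device \cite{Jon22,KS04}, and
identities like \eqref{slide} occur in the criterion for planar subalgebras in
\cite[Section 2]{JP11}. In that criterion, and among the generators of
\cite{KS04}, the two caps are part of the data. Cancellation is what lets us
drop them. The principle behind this is the familiar one that monoidal functors
preserve duals.
\end{rem}

\section{The embedding theorem}

Throughout this section $k$ is even. Put $C_{n,k}=A_{0,k}'\cap A_{n,k}$. By
Lemma \ref{columns}, Proposition \ref{path} applies to the $k$-th column and
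gives a $*$-isomorphism
\[
\phi_k:\bigcup_nC_{n,k}\longrightarrow G_\infty .
\]
No compatibility between different $k$ is required. By \eqref{trace} and
Lemma \ref{columns}, every nonzero projection in $C_{n,k}$ has trace at least
$c_n=c\,d^{-n}\min\lambda/\max\lambda$. Applying this to the top spectral
projection of $y^*y$ gives
\begin{equation}\label{norms}
\|y\|_2\leq\|\phi_k(y)\|\leq c_n^{-1/2}\|y\|_2\qquad(y\in C_{n,k}),
\end{equation}
with $c_n$ independent of $k$.

Say that a norm-bounded sequence $(x_k)$ \emph{approximates} $x\in P_\infty$ if
$\|x_k-x\|_2\to0$ and there is an $n$ with $x_k\in C_{n,k}$ for all $k$. Every
$x\in P_{n,+}$ is approximated by $x_k=\EE_{A_{n,k}}(x)$. Indeed, $x_k$ commutes
with $A_{0,k}$ because $x$ does, and $x_k\to x$ because $\bigcup_kA_{n,k}$ is
dense in $A_{n,\infty}$.

Fix a free ultrafilter $\omega$ on the even natural numbers. For any sequence
$(x_k)$ approximating $x$, set
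\[
\psi(x)=\lim_{k\to\omega}\phi_k(x_k).
\]
The limit exists because the sequence is bounded in a finite-dimensional algebra
$G_{n,+}$. By \eqref{norms}, it does not depend on the approximating sequence. We
can therefore check each property of $\psi$ on a convenient sequence.
\begin{enumerate}
\item Linear combinations, products and adjoints of approximating sequences
approximate the corresponding elements. So $\psi:P_\infty\to G_\infty$ is a
$*$-homomorphism.
\item The elements $1$ and $de_n$ are approximated by constant sequences. So
$\psi(1)=1$ and $\psi(de_n)=E_n$.
\item The sequence $\EE_{A_{n,k}}(x)$ shows that $\psi(P_{n,+})\subset G_{n,+}$.
If $x\in P_{n,-}$, then $\EE_{A_{n+1,k}}(x)$ lies in $A_{1,k}'\cap A_{n+1,k}$,
which $\phi_k$ maps onto $G_{n,-}$. So $\psi(P_{n,-})\subset G_{n,-}$.
\item Passing to the limit in \eqref{norms} gives $\|x\|_2\leq\|\psi(x)\|$. So
$\psi$ is injective.
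\end{enumerate}
By (1)--(3) and Proposition \ref{criterion}, $\psi$ commutes with every tangle.
This establishes Theorem \ref{main}, in the following form.

\begin{theo}\label{embedding}
The map $\psi:P_\bullet\to G_\bullet$ is an embedding of planar $*$-algebras.
\qed
\end{theo}

Transposing the square gives the same result for the vertical subfactor
$A_{\infty,0}\subset A_{\infty,1}$ and the graph of $A_{0,0}\subset A_{0,1}$.

\begin{rem}
The particular embedding of \cite[Theorem 5.1]{BC24} is covered as well. It is
defined by means of Ocneanu's theorem, which gives $P_{n,+}\subset C_{n,0}$, and
it is the restriction of $\phi_0$ to $P_\infty$. That restriction visibly
satisfies the hypotheses of Proposition \ref{criterion}.
\end{rem}

\begin{rem}
The idea of transporting the elements $\EE_{A_{n,k}}(x)$ to one
finite-dimensional algebra comes from Ocneanu's compactness argument
\cite{EK98,JS97}. That argument goes on to prove that $x$ itself lies in the
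first column. We never identify the limit, and the horizontal Jones projections
enter only through Lemma \ref{columns}.
\end{rem}

\section{The application at index $\frac{5+\sqrt{13}}{2}$}

We close by recalling the application in \cite[Theorem 6.1]{BC24}, which needs
only the existence of an embedding. The deduction is that of Bisch and C\'aceres.

There is a commuting square, due to Haagerup and Schou \cite[Chapter 7]{Sch90},
for which $\Gamma$ is the tree with three arms of lengths $4$, $4$ and $2$. Its
subfactor has index $\frac{5+\sqrt{13}}{2}$, and it is irreducible by Wenzl's
criterion \cite{Wen88}. At this index an irreducible subfactor planar algebra is
Temperley--Lieb--Jones, Haagerup or dual Haagerup \cite{AMP23}. By
\cite[Corollary 1.4]{GMP23}, the last two embed into the graph planar algebras of
only three graphs, and $\Gamma$ is not among them. Theorem \ref{embedding}
therefore shows that this hyperfinite subfactor has Temperley--Lieb--Jones
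standard invariant.

\end{document}
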